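\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,mdframed,hyperref}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\bz}{\bar z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Lw}{\mathscr Lw_{1+\infty}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\br}[2]{\llbracket #1,#2\rrbracket}

\title{\bf Classification of Carrollian $\Lw$ realizations\\ from twistor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the actions of the loop algebra $\Lw$ on fields at null infinity that extend the action of the Poincar\'e algebra. The linear action inherited from twistor space exists for every helicity and is the only one, while massive and continuous-spin particles admit none. We then determine, to all orders, the nonlinear actions on a multiplet of positive-frequency fields that are local on the celestial sphere. Up to field redefinitions they correspond one-to-one to graded Poisson algebra structures on the multiplet, and each is given by an explicit twistor formula. In particular, the action known from self-dual gravity is the only nonlinear action on the self-dual shear.
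\end{abstract}

\tableofcontents

\section{Introduction}

Self-dual Einstein metrics have infinitely many hidden symmetries \cite{BP}. In the nonlinear graviton construction \cite{Pen} these are Hamiltonian vector fields on the fibres of twistor space, with poles on the base, and they form the loop algebra $\Lw$. The same algebra governs the soft gravitons of one helicity in celestial holography \cite{GHPS,Str}. Adamo, Mason and Sharma related these two appearances \cite{AMS}, and Freidel, Pranzetti and Raclariu found the corresponding charges in the asymptotic phase space \cite{FPR}.

Donnay, Freidel and Herfray \cite{DFH} transported the twistor action to null infinity $\mathscr I$. They obtained a linear representation on Carrollian fields of helicity $\pm2$, matched it with the action of the quadratic charges of \cite{FPR}, and conjectured its form for every integer helicity. Linear actions have also been extracted from operator products for all spins \cite{HPS} and from soft theorems for scalars \cite{CP}. Himwich and Pate found an action of $w_{1+\infty}$ on massive scalars \cite{HP}.

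The strongest results so far are nonlinear. Kmec, Mason, Ruzziconi and Yelleshpur Srikant \cite{KMRY}, and independently Cresto and Freidel \cite{CF}, constructed an action on the shear to all orders in the field. It has since been extended to gauge fields \cite{KMRS,CF4}, to finite distance \cite{KMR} and to a nonzero cosmological constant \cite{GKMR}. Each of these works builds one action, starting from a chosen theory. They leave open which other actions exist.

Here we answer this question in flat space, starting only from the algebra and from the Poincar\'e transformations of the fields. There are two main results.
\begin{itemize}
\item \emph{Linear actions} (Proposition \ref{P2}). On any collection of massless particles of definite helicity, the Poincar\'e generators determine all the generators of $\Lw$, and the answer is the twistor action. No locality or continuity is assumed. Massive and continuous-spin particles carry no representation.
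\item \emph{Nonlinear actions} (Propositions \ref{P3} and \ref{P4}). Consider a finite multiplet $E$ of massless bosonic fields of positive frequency. The actions that are formal power series in the fields and local on the sphere are classified by the graded Poisson algebra structures on $E$. All of them come from twistor space.
\end{itemize}
The representation of \cite{DFH} corresponds to the zero Poisson structure, and the action of \cite{KMRY,CF} to one further structure. Along the way we prove the conjecture of \cite{DFH} (Proposition \ref{P1}), although in view of \cite{HPS,CP} that formula is not our main point. As in \cite{DFH}, the generators are polynomial on the twistor fibres. We do not classify the extensions beyond this wedge that are studied in \cite{KMRY,CF}.

The closest classification results concern Lagrangians. Ponomarev associated a Lie algebra with each chiral cubic theory in light-cone gauge \cite{Pon}, and Serrani classified such theories with one- and two-derivative vertices \cite{Ser}; see also \cite{Mon}. Commutative associative algebras are likewise familiar from multi-graviton theories \cite{BDGH}. We assume no Lagrangian, no bound on the number of derivatives and no truncation in the number of fields. Our proofs borrow the nilpotency argument of O'Raifeartaigh \cite{OR} and the method of symbols from the theory of integrable equations \cite{ZS,SW}.

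Section \ref{sec:setup} sets up the passage between $\mathscr I$ and twistor space. Section \ref{sec:main} states the results and constructs the actions. Section \ref{sec:canonical} specializes them to gravity and compares with the canonical action. The two classification proofs occupy section \ref{sec:proofs}.

\section{Between null infinity and twistor space}\label{sec:setup}

\subsection{Coordinates and fields}

We use the conventions of \cite{DFH}. The coordinates on $\mathscr I$ are $(u,z,\bz)$, with $\p=\p_z$ and $\bar\p=\p_{\bz}$. A Carrollian field $\phi$ of helicity $s\in\mathbb Z$ has weights $(\frac{1-s}2,\frac{1+s}2)$. The shears $\bar\sigma$ and $\sigma$ have $s=2$ and $s=-2$. We work with the space $\F$ of wave packets
\begin{equation}
\phi(u,z,\bz)=\int_0^\infty d\omega\,e^{-i\omega u}\hat\phi(\omega,z,\bz),\qquad \hat\phi\in C_c^\infty\big((0,\infty)\times\C^*\big).
\end{equation}
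These are entire in $u$ and vanish near $z=0,\infty$, where the generators have poles. The space $\F$ is closed under products and under $u$, $\p_u^{\pm1}$, $\p$ and $\bar\p$. In all linear statements negative frequencies can be included as well.

Twistor coordinates are $\lambda_\alpha=(1,z)$ and $\mu^{\dot\alpha}=(y,q)$. The projection to complexified $\mathscr I$ is $u=y+\bz q$. In the coordinates $(u,q,z,\bz)$, the Poisson bracket of the fibres and the derivative in $\bz$ at fixed $\mu$ are
\begin{equation}
\{F,G\}=\p_uF\,\p_qG-\p_qF\,\p_uG,\qquad \nabla=\bar\p+q\p_u .
\end{equation}
In particular $\{y,q\}=1$ and $\nabla y=\nabla q=0$.

\subsection{The Penrose transform as a division}

\paragraph{$i)$ Lift.} The field $\phi$ is represented by the $(0,1)$-form $f\,d\bz$ with values in $\mathcal O(2s-2)$, where $f=\p_u^{1-s}\phi$ \cite{ET,DFH}. We mostly work with $f$.

\paragraph{$ii)$ Return to $\mathscr I$.} The radiative component of the field strength given by the Penrose transform \cite{EPW} is proportional to
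\begin{equation}
\int d^2\zeta\;(\p_u^{s+|s|}f)\big(u+r|z-\zeta|^2,\zeta,\bar\zeta\big)=-\frac{\pi}{r}\,\p_u^{|s|}\phi+o(r^{-1}).
\end{equation}
The equality follows from the substitution $\zeta=z+\eta/\sqrt r$ and dominated convergence. Thus the transform followed by the large $r$ limit gives back $\phi$.

\paragraph{$iii)$ Division.} Let $\F[q]$ be the polynomials in $q$ with coefficients in $\F$, and set $Q=-\p_u^{-1}\bar\p$. Since $\nabla=(q-Q)\p_u$, each $F=\sum_kq^kF_k\in\F[q]$ has a unique decomposition
\begin{equation}\label{division}
F=\Pi F+\nabla\alpha,\qquad \Pi F=\sum_kQ^kF_k\in\F,\quad \alpha\in\F[q].
\end{equation}
The function $\alpha$ is holomorphic in $\mu$ and vanishes near $z=0,\infty$. Hence $\nabla\alpha\,d\bz$ is Dolbeault exact and has zero Penrose transform. The Carrollian field defined by $F\,d\bz$ is therefore the one with lift $\Pi F$.

\section{Carrollian realizations of the algebra}\label{sec:main}

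\subsection{Linear representations}

\paragraph{The algebra.} We take $\g=\Lw=\C[z,z^{-1},y,q]$ with its Poisson bracket. The degree of a generator is its degree in $(y,q)$. It acts on twistor functions by $X_g=\{g,\cdot\}$. One chiral half of the Lorentz algebra lies outside $\g$. It acts on $\mathcal O(2s-2)$ by
\begin{equation}
X_{L_{\mathcal Y}}=\mathcal Y\p+\p\mathcal Y\,\big(1-s+\tfrac12u\p_u+\tfrac12q\p_q\big),\qquad \mathcal Y\in\{1,z,z^2\},
\end{equation}
and on $\g$ by the same formula with $s=2$. We write $\hg=\mathfrak{sl}_2\ltimes\g$. The Poincar\'e subalgebra $\fp\subset\hg$ is spanned by the $L_{\mathcal Y}$, the Lorentz generators $y^2,yq,q^2$ and the translations $y,q,zy,zq$. It also contains the central elements $1,z,z^2$, which act as zero because translations commute.

Every $X_g$ commutes with $\nabla$. The procedure of \cite{DFH} (lift, act, transform, take $r\to\infty$) therefore gives
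\begin{equation}
\rho_0(g)f=\Pi X_gf,\qquad g\in\hg .
\end{equation}

\begin{Proposition}\label{P1}
For every helicity, $\rho_0$ is a representation of $\hg$. Let $g\in\g$ have degree $n$ and put $\tau=g|_{y=\bz,\,q=-1}$. Then the action on $\phi$ is
\begin{equation}\label{allspin}
\delta_g\phi=\sum_{\ell=1}^n\frac{\ell}{(n-\ell)!}\,(\bar\p^{n-\ell}\tau)\;\p_u^{1+s}\Big(u^{n-\ell}\,\p_u^{1-s-\ell}\,\bar\p^{\ell-1}\phi\Big).
\end{equation}
\end{Proposition}

\begin{proof}
Operators that commute with $\nabla$ descend to $\F[q]/\nabla\F[q]\simeq\F$, together with their relations. So $\rho_0$ is a representation. Multiplication by $q$ and $y$ descends to $Q$ and $Y=u-Q\bz$. The derivatives in $y$ and $q$ descend to $\p_u$ and $\bz\p_u$. Hence
\begin{equation}\label{rho0}
\rho_0(g)=g_y(z,Y,Q)\,\bz\p_u-g_q(z,Y,Q)\,\p_u ,
\end{equation}
where subscripts are derivatives in the coordinates $(y,q)$. The generators $z^k(y+aq)^n$ span degree $n$, and they have $\tau=z^kx^n$ with $x=\bz-a$. Put $\theta=x\bar\p$. Then $Y+aQ=u+(\theta+1)\p_u^{-1}$, so
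\[
\rho_0(g)=nz^k(Y+aQ)^{n-1}x\p_u=nz^kx\,\p_u^2\,(u+\theta\p_u^{-1})^{n-1}\p_u^{-1}.
\]
The Leibniz rule for $\p_u^\theta u^m\p_u^{-\theta}$ is polynomial in $\theta$, and $\theta(\theta-1)\cdots(\theta-j+1)=x^j\bar\p^j$. It gives $(u+\theta\p_u^{-1})^m=\sum_j\binom mju^{m-j}x^j\bar\p^j\p_u^{-j}$. Now put $\ell=j+1$, use $n\binom{n-1}{\ell-1}x^\ell=\frac{\ell}{(n-\ell)!}\bar\p^{n-\ell}x^n$, and conjugate by $\p_u^{s-1}$.
\end{proof}

On $\fp$, $\rho_0$ is the usual Poincar\'e action. To state its uniqueness, let $\rho$ be a representation of $\g$ on an arbitrary vector space in which the four translations commute. Define $A_k=\rho(-z^kq)$, $B_k=\rho(z^ky)$, $A=A_0$, $B=B_0$, and
\begin{equation}
M=AB_1-BA_1,\qquad C=\rho(y^2)A^2+2\rho(yq)AB+\rho(q^2)B^2 .
\end{equation}
The operator $M$ is proportional to the mass squared. On massless states, $C$ is one of the two null rotations in Wigner's little group. Thus $M=C=0$ on any sum of helicity representations. The light-cone momentum $A$ is injective on square-integrable wave functions.

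\begin{mdframed}
\begin{Proposition}\label{P2}~
\begin{enumerate}
\item[(a)] Suppose that $M$ has no nontrivial Jordan block, as is the case if the mass squared is symmetric for a positive inner product. Then $M$ has no nonzero eigenvalue, and $\ker M$ is a subrepresentation.
\item[(b)] If $M=C=0$ and $A$ is injective, then $\rho$ is determined by its values on the Poincar\'e generators. In particular, $\rho_0$ is the only representation of $\g$ on a multiplet of Carrollian fields that extends the Poincar\'e action.
\item[(c)] Suppose that $\rho$ extends to $\hg$, that $M=0$ and that $A$ is injective. If the square of the Pauli--Lubanski vector acts as a scalar, this scalar is zero.
\end{enumerate}
\end{Proposition}
\end{mdframed}

The proof is in section \ref{sec:linear}. Part (a) excludes massive particles even if the generators are allowed to mix them with multi-particle states. Its proof uses the loop mode $zq^2$. It is therefore compatible with an action of $w_{1+\infty}$ alone \cite{HP}, and shows that such an action cannot be completed to the loop algebra. Part (c) excludes continuous spin.

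\subsection{Nonlinear realizations}

\paragraph{Definitions.} A multiplet is a finite-dimensional space $E=\bigoplus_sE_s$ graded by helicity, and its fields are $f\in\F\otimes E$. An $N$-linear map of the fields is \emph{local} if it has the form
\begin{equation}\label{local}
S(f_1,\dots,f_N)=\int d^N\omega\;e^{wu}\,S(u,z,\bz;w_j,p_j,\bar p_j)\,\hat f_1(\omega_1)\otimes\cdots\otimes\hat f_N(\omega_N).
\end{equation}
Here $w_j=-i\omega_j$ and $w=\sum_jw_j$, while $p_j$ and $\bar p_j$ stand for $\p$ and $\bar\p$ acting on $\hat f_j$. The symbol $S$ takes values in $\mathrm{Hom}(E^{\otimes N},E)$. It is polynomial in $u,p_j,\bar p_j$ and smooth in $z\in\C^*$ and $\omega_j>0$. Local maps may thus be nonlocal in $u$. They are closed under composition and include every expression built from products, $u$, $\p_u^{\pm1}$, $\p$ and $\bar\p$. We write $\mathcal L_N$ for the symmetric ones, viewed as homogeneous polynomial maps.

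A \emph{realization} assigns linearly to each $g\in\hg$ a formal series $\delta_g=\sum_{N\ge1}\delta_g^{(N)}$, with $\delta^{(1)}_g$ any linear operator and $\delta_g^{(N)}\in\mathcal L_N$ for $N\geq2$, such that
\begin{equation}
[\delta_g,\delta_{g'}]=\delta_{[g,g']},\qquad \delta_g=\rho_0(g)\quad\text{for }g\in\fp .
\end{equation}
Our bracket of vector fields is $[\delta,\delta']f=D\delta(f)[\delta'f]-D\delta'(f)[\delta f]$, which is the commutator for linear maps. Two realizations are \emph{equivalent} if they are related by a formal redefinition $f\mapsto f+\sum_{N\ge2}K^{(N)}(f)$ with $K^{(N)}\in\mathcal L_N$.

\paragraph{Construction.} By \emph{couplings} on $E$ we mean a commutative product and a skew bracket,
\begin{equation}\label{couplings}
E_s\cdot E_{s'}\subset E_{s+s'-2},\qquad [E_s,E_{s'}]_E\subset E_{s+s'-1}.
\end{equation}
They form a \emph{Poisson algebra} if the product is associative, the bracket satisfies the Jacobi identity, and $[a,bc]_E=[a,b]_Ec+b[a,c]_E$. No unit is required. Any couplings define a skew bracket on $\F[q]\otimes E$,
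\begin{equation}
\br{F\otimes a}{G\otimes b}=\{F,G\}\otimes ab+FG\otimes[a,b]_E .
\end{equation}
The operators $\nabla$ and $X_g$ are derivations of this bracket. For the $L_{\mathcal Y}$ this is the content of the grading \eqref{couplings}.

Put $\nabla_f=\nabla+\br f\cdot$. The only term of $\nabla_f$ that raises the degree in $q$ is $q\p_u$, and $\p_u$ is invertible. Division with remainder therefore gives a unique decomposition $F=\Pi_fF+\nabla_f\alpha$ with $\Pi_fF$ independent of $q$. We define
\begin{equation}\label{tw}
\delta_g^\tw f=\Pi_fX_gf=X_gf-\nabla_f\alpha_g .
\end{equation}
The device of restoring a $q$-independent representative by a gauge transformation is due to \cite{KMRY} in the case of gravity.

\begin{Proposition}\label{P3}
For any couplings, $\delta^\tw_g$ is local and polynomial in $f$, has linear part $\rho_0(g)$, and is linear for $g\in\fp$. With $\Jac(F,G,H)=\br F{\br GH}+\text{cyclic}$, it satisfies
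\begin{equation}\label{defect}
[\delta^\tw_g,\delta^\tw_{g'}]f-\delta^\tw_{[g,g']}f=\Pi_f\,\Jac(f,\alpha_g,\alpha_{g'}).
\end{equation}
If $E$ is a Poisson algebra, $\delta^\tw$ is a realization.
\end{Proposition}

\begin{proof}
The division ends after finitely many steps and uses only local operations. For the $L_{\mathcal Y}$ and in degree at most one, $\alpha_g=0$. In degree two, $\alpha_g=-2\tau f$ and $\br f{\alpha_g}=0$. This proves the first sentence.

Write $X,\alpha$ and $X',\alpha'$ for the data of $g$ and $g'$. Work modulo the image of $\nabla_f$, and use $[X,\nabla_f]=\br{Xf}\cdot$. The derivative of $\delta^\tw_gf$ along $\delta^\tw_{g'}f$ is
\[
\big(X+\br\alpha\cdot\big)\big(X'f-\nabla_f\alpha'\big)\equiv XX'f+\br\alpha{X'f}+\br{\alpha'}{Xf}-\br\alpha{\nabla_f\alpha'} .
\]
The two middle terms cancel on antisymmetrization in $g,g'$. The last term gives
\[
-\br\alpha{\nabla_f\alpha'}-\br{\nabla_f\alpha}{\alpha'}=\Jac(f,\alpha,\alpha')-\nabla_f\br\alpha{\alpha'} .
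\]
Applying $\Pi_f$ yields \eqref{defect}. Finally, a tensor product of Poisson algebras is a Poisson algebra, so $\Jac=0$ when $E$ is Poisson.
\end{proof}

Our second main result is the converse.

\begin{mdframed}
\begin{Proposition}\label{P4}
Every realization of $\Lw$ on a multiplet $E$ is equivalent to the twistor realization \eqref{tw} for exactly one choice of couplings, and these couplings make $E$ a Poisson algebra. Equivalence classes of realizations are therefore in bijection with the Poisson algebra structures on $E$ of the form \eqref{couplings}.
\end{Proposition}
\end{mdframed}

The proof is in sections \ref{sec:cocycles} and \ref{sec:completion}.

\subsection{Generators of low degree}

In degrees one and two the action \eqref{tw} is linear for all loop modes:
\begin{equation}\label{low}
\delta^\tw_gf=\tau\p_uf\quad(n=1),\qquad \delta^\tw_gf=2\tau\bar\p f+\bar\p\tau\,(2+u\p_u)f\quad(n=2).
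\end{equation}
In degree three, $X_gf=(3\tau q^2-2uq\,\bar\p\tau+\frac12u^2\bar\p^2\tau)\p_uf$. The division gives $\alpha_g=3\tau(q+Q)f-\bar\p\tau\,(2u+\p_u^{-1})f$, and
\begin{equation}\label{cubic}
\delta^\tw_gf=\rho_0(g)f-3\tau\,f\cdot\p_uf+\big[f,\,(3\tau\bar\p+\bar\p\tau)\p_u^{-1}f\big]_E .
\end{equation}
So the couplings can be read off from the generators of degree three. For one field with product $f\cdot f=f^2$ and $\tau=\frac13$, the flow is $\p_u(\delta f+f\p_uf)=\bar\p^2f$. This is the dispersionless KP equation, whose $w_{1+\infty}$ symmetries are described in \cite{TT}.

\section{Comparison with the canonical action}\label{sec:canonical}

\subsection{Realizations on the shear}

\begin{Corollary}
Up to equivalence and rescaling of the fields:
\begin{enumerate}
\item[(i)] a single field of helicity $s\ne2$ has only the linear realization \eqref{allspin};
\item[(ii)] the shear $\bar\sigma$ has exactly one further realization;
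\item[(iii)] the pair $(\bar\sigma,\sigma)$ has exactly three realizations.
\end{enumerate}
\end{Corollary}

\begin{proof}
In all three cases the bracket vanishes, by skewness or by \eqref{couplings}. On a single field a nonzero product requires $2s-2=s$. For the pair, let $e$ span $E_2$ and $\tilde e$ span $E_{-2}$. The possible products are $e\cdot e=\kappa e$ and $e\cdot\tilde e=\kappa'\tilde e$. Associativity reads $\kappa'(\kappa'-\kappa)=0$, which leaves $(\kappa,\kappa')=(0,0)$, $(1,0)$ and $(1,1)$.
\end{proof}

The case $(0,0)$ is the representation of \cite{DFH}. In the case $(1,0)$ the field $\sigma$ decouples from $\bar\sigma$.

For a general multiplet containing a graviton with $e\cdot e=e$, associativity makes multiplication by $e$ a projector. Each species then couples to this graviton with universal strength or not at all. The Leibniz rule gives $[e,a]_E=2e[e,a]_E$, so $[e,a]_E=0$ and the graviton carries no charge. Gauge fields correspond to a Lie algebra placed in $E_1$. Finite towers of higher spins arise from $e_s\cdot e_{s'}=e_{s+s'-2}$ with $2\le s\le s_{\max}$, where products beyond $s_{\max}$ are set to zero.

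\subsection{Matching with the phase space action}

Take $(\kappa,\kappa')=(1,1)$, with $f=he+\tilde h\tilde e$ and $\alpha_g=\alpha e+\tilde\alpha\tilde e$. Put $\xi=g+\alpha$. Since $\nabla g=0$ and $\p_uh=\bar\sigma$, equation \eqref{tw} becomes
\begin{equation}
\delta h=-\nabla_h\xi,\qquad \delta\tilde h=\{\xi,\tilde h\}-\nabla_h\tilde\alpha,\qquad \nabla_h=\bar\p+q\p_u+\bar\sigma\p_q .
\end{equation}
Up to sign conventions, these are the gauge transformations of the twistor action used in \cite{KMRY}. Expand $\xi=\sum_{j\ge-1}\tau_j(-q)^{j+1}$. The condition that $\delta h$ be independent of $q$ is
\begin{equation}
\p_u\tau_j=\bar\p\tau_{j+1}-(j+3)\bar\sigma\tau_{j+2},\qquad j\geq-1 .
\end{equation}
Then $\delta h=\bar\sigma\tau_0-\bar\p\tau_{-1}$, and its $u$-derivative is
\begin{equation}
\delta\bar\sigma=\tau_0\p_u\bar\sigma-\bar\p^2\tau_0+2\tau_1\bar\p\bar\sigma+3\bar\sigma\bar\p\tau_1-3\bar\sigma^2\tau_2 .
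\end{equation}
These are the dual equations of motion and the Noether action of \cite{CF}, for parameters that approach a wedge generator at large $|u|$. Within the class considered here, that action is thus the only nonlinear completion of the representation on $\bar\sigma$.

\section{Details of the proofs}\label{sec:proofs}

\subsection{Linear representations}\label{sec:linear}

We prove Proposition \ref{P2}. Throughout we use
\begin{equation}\label{transl}
[A_k,\rho(g)]=\rho(z^kg_y),\qquad [B_k,\rho(g)]=\rho(z^kg_q).
\end{equation}

\paragraph{Part (a).} By \eqref{transl}, $[M,\rho(g)]$ is a sum of generators of lower degree multiplied by translations. Hence $\mathrm{ad}_M^r\rho(g)=0$ for large $r$. If $M\psi=m\psi$, it follows that $(M-m)^r\rho(g)\psi=0$. There are no Jordan blocks, so each eigenspace of $M$ is a subrepresentation.

On such an eigenspace, $0=[\rho(zq^2/2),M]=AA_2-A_1^2$. Commuting twice with $\rho(y^2/2)$, which sends $A_k$ to $-B_k$ and commutes with $B_k$, we obtain
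\[
AA_2=A_1^2,\qquad BA_2+AB_2=2A_1B_1,\qquad BB_2=B_1^2 .
\]
Multiply these on the left by $B^2$, $-AB$ and $A^2$, and add. The left sides cancel and the right sides sum to $M^2$. Therefore $m=0$.

\paragraph{Loop modes.} For (b) and (c) we may assume that $A$ is invertible. Indeed $\mathrm{ad}_A$ is locally nilpotent on the enveloping algebra, so the representation embeds in its Ore localization at $A$. The hypotheses persist, since they concern operators that commute with $A$.

Put $Z=A_1A^{-1}$. The condition $M=0$ says that $B_1=ZB$. Let $T(g)=\rho(zg)-Z\rho(g)$. Inserting $A_1=ZA$ and $B_1=ZB$ in \eqref{transl} gives
\[
T(g_y)=[Z,\rho(g)]A,\qquad T(g_q)=[Z,\rho(g)]B .
\]
For $g=z^ky^iq^{j+1}$ this implies $(j+1)T(z^ky^iq^j)=i\,T(z^ky^{i-1}q^{j+1})A^{-1}B$. By induction on $i$, $T=0$. Thus $Z$ commutes with $\rho(\g)$. It is invertible because $ZA_{-1}=A$, and
\begin{equation}\label{loop}
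\rho(z^kg)=Z^k\rho(g).
\end{equation}

\paragraph{Part (b).} Define
\[
Q=-\tfrac12\rho(q^2)A^{-1},\qquad Y=\big(QB-\rho(yq)\big)A^{-1}.
\]
The Poincar\'e relations give $[A,Y]=[B,Q]=1$ and $[A,Q]=[B,Y]=[Y,Q]=0$. The condition $C=0$ becomes $\rho(y^2)=2YB$. Hence
\begin{equation}\label{universal}
\rho'(g)=g_y(Z,Y,Q)B-g_q(Z,Y,Q)A
\end{equation}
is a representation, built from Poincar\'e generators alone, which agrees with $\rho$ in degrees at most two. On Carrollian fields it is \eqref{rho0}. We show that $\rho=\rho'$. By \eqref{loop} it suffices to treat generators independent of $z$.

On cubic generators, the difference $\eta=\rho-\rho'$ commutes with $A$ and $B$. It also satisfies $[\rho(h),\eta(g)]=\eta(\{h,g\})$ for quadratic $h$. So $\Xi=-\eta(q^3)A^{-3}$ commutes with $A$, $B$, $\rho(q^2)$ and $\rho(yq)$, hence with $Q$ and $Y$. Acting with $\rho(y^2)$ gives $\eta(g)=\Xi\,g(B,-A)$ for every cubic $g$. In particular,
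\begin{align*}
a&:=\rho(y^3)=3Y^2B+\Xi B^3,\\
b&:=\rho(yq^2)=Q^2B-2YQA+\Xi A^2B,\\
c&:=\rho(q^3)=-3Q^2A-\Xi A^3 .
\end{align*}
Direct computation gives
\begin{align*}
[b,c]&=-12(Q^3A+\Xi QA^3), & [a,[b,c]]&=-36R-72\,\Xi A,\\
[a,c]&=18(YQ-\Xi AB)(QB-YA), & [[a,c],b]&=-18R+36\,\Xi A,
\end{align*}
where $R=3Y^2Q^2A-2YQ^3B+\Xi(Y^2A^3-6YQA^2B+3Q^2AB^2)+\Xi^2A^3B^2$. In $\g$, however,
\[
\{y^3,\{yq^2,q^3\}\}=36y^2q^3=2\{\{y^3,q^3\},yq^2\}.
\]
Therefore $144\,\Xi A=0$, and $\Xi=0$.\footnote{A nonzero $\Xi$ is the parameter of the Moyal deformation of the algebra; compare \cite{MRYV,BHS}.} Every monomial of degree at least four is divisible by $y^2$ or $q^2$, so it is proportional to the bracket of $y^3$ or $q^3$ with a monomial of one degree less. By induction, $\rho=\rho'$ in all degrees.

\paragraph{Part (c).} The second null rotation of the little group is
\[
\bar C=\rho(L_{z^2})-2Z\rho(L_z)+Z^2\rho(L_1),
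\]
and the square of the Pauli--Lubanski vector is a nonzero multiple of $C\bar C$. We have $(L_{z^2}-2zL_z+z^2L_1)g=0$ for all $g\in\g$. By \eqref{loop}, $\bar C$ therefore commutes with $\rho(\g)$. If $C\bar C$ were a nonzero scalar, $C$ would be invertible and would commute with $\rho(\g)$ too.

Consider $C_3=\sum_i\binom3i\rho(y^iq^{3-i})A^iB^{3-i}$. It commutes with $\rho(y^2)$, $\rho(yq)$ and $\rho(q^2)$, and \eqref{transl} gives $[A,C_3]=3CA$ and $[B,C_3]=3CB$. Hence $0=[C,C_3]=6C^2$, a contradiction. \qed

\subsection{Deformations of the linear action}\label{sec:cocycles}

The algebra $\hg$ acts on $\mathcal L_N$ by $g\cdot S=[\rho_0(g),S]$. A \emph{cocycle} will mean a linear map $c:\hg\to\mathcal L_N$, with $N\ge2$, that vanishes on $\fp$ and satisfies
\[
c([g,g'])=g\cdot c(g')-g'\cdot c(g).
\]
If two realizations first differ at order $N\ge2$, their difference at that order is a cocycle. The redefinition $f\mapsto f+K(f)$ with $K\in\mathcal L_N$ subtracts $g\cdot K$ from $\delta_g^{(N)}$ and leaves lower orders unchanged. If $K$ is $\fp$-invariant, the Poincar\'e action remains linear.

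\paragraph{Symbols.} We normalize the symbol of $S\in\mathcal L_N$ as the coefficient of $\psi_1\cdots\psi_N$ in $S(\sum_ja_j\psi_j)$, where $\psi_j=e^{w_ju+p_jz+\bar p_j\bz}$ and $a_j\in E$. Composition with $\rho_0(g)$ on the left is obtained by the substitutions
\[
\p_u\to w+\p_u,\qquad \p\to\textstyle\sum_jp_j+\p,\qquad \bar\p\to\sum_j\bar p_j+\bar\p .
\]
Composition in the $j$th argument with $b(u,z,\bz)\,b'(\p_u,\p,\bar\p)$ gives
\begin{equation}\label{right}
b'(w_j,p_j,\bar p_j)\;b(u+\p_{w_j},z+\p_{p_j},\bz+\p_{\bar p_j})\,S .
\end{equation}
The expansions of inverse powers terminate, since $S$ is polynomial in $u$ and $p_j$.

We use the commuting generators $g_n=-q^n/n$, for which $\rho_0(g_n)=Q^{n-1}\p_u$. The elements $g_1,g_2,L_1\in\fp$ act on symbols as $\p_u,-\bar\p,\p$. Call a symbol \emph{constant} if it is independent of $(u,z,\bz)$. On constant symbols, $g_n$ acts as multiplication by
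\[
\Omega_n=wq_*^{n-1}-\sum_jw_jq_j^{n-1},\qquad q_j=-\frac{\bar p_j}{w_j},\qquad q_*=\frac1w\sum_jw_jq_j .
\]
In terms of $v_j=q_j-q_*$, which satisfy $\sum_jw_jv_j=0$,
\begin{equation}\label{Omega}
\Omega_3=-\sum_jw_jv_j^2,\qquad \Omega_4=3q_*\Omega_3-\sum_jw_jv_j^3 .
\end{equation}
For $N\geq2$, $\Omega_3$ is a nonzero polynomial in the $\bar p_j$ at every value of the frequencies.

Let $\widetilde{\mathcal L}_N$ consist of the symbols $S/\Omega_3^m$ with $S\in\mathcal L_N$. On symbols of bounded degree in $u$ and $p_j$, each $g\in\hg$ acts as a differential operator. An identity between such operators that holds on all polynomials in $\bar p_j$ holds identically. So $\widetilde{\mathcal L}_N$ is again a $\hg$-module.

\begin{Lemma}\label{L1}
For every cocycle $c$, the symbol $K=c(g_3)/\Omega_3\in\widetilde{\mathcal L}_N$ is constant and $\fp$-invariant, and $c(g)=g\cdot K$ for all $g\in\hg$.
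\end{Lemma}

\begin{proof}
Since $g_1,g_2,L_1$ commute with $g_3$, the cocycle condition shows that $c(g_3)$ is constant. Thus $c'(g)=c(g)-g\cdot K$ satisfies the cocycle identity and vanishes on $g_3$. It follows that $c'(\mathrm{ad}_{g_3}^mg)=g_3^m\cdot c'(g)$. The left side is zero for large $m$, because $\mathrm{ad}_{g_3}$ maps $\hg$ into $\g$ and acts there as $q^2\p_y$.

Now $g_3$ acts injectively on $\widetilde{\mathcal L}_N$. To see this, take the component of a symbol of highest degree in the $\bar p_j$, and within it the highest power of $u$. The action of $g_3$ multiplies this leading term by $\Omega_3$. Hence $c'=0$. Invariance of $K$ follows from $c|_\fp=0$.
\end{proof}

It remains to find the possible poles of $K$.

\begin{Lemma}\label{L2}
If $N\ge3$, then $K\in\mathcal L_N$.
\end{Lemma}

\begin{proof}
By Lemma \ref{L1}, $\Omega_4\,c(g_3)=\Omega_3\,c(g_4)$. We claim that $\Omega_3$ and $\Omega_4$ are coprime at each value of the frequencies. By \eqref{Omega}, a common factor would be a homogeneous polynomial on the hyperplane $\sum_j\omega_jv_j=0$. It would have a nonzero root in the two-dimensional subspace $v_3=\dots=v_N$. This root would satisfy $\sum_j\omega_jv_j^m=0$ for $m=1,2,3$, with at most three distinct nonzero values among the $v_j$. By the Vandermonde determinant, the sum of the $\omega_j$ belonging to each such value would vanish. This is impossible, since $\omega_j>0$.

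So $\Omega_3$ divides $c(g_3)$ at each frequency. The coefficient of $\bar p_1^2$ in $\Omega_3$ is $w^{-1}-w_1^{-1}$, which never vanishes. Long division in $\bar p_1$ therefore gives a quotient with smooth coefficients.
\end{proof}

For $N=2$ put $v=q_1-q_2$, so that $\Omega_3=-w_1w_2v^2/w$.

\begin{Lemma}\label{L3}
If $N=2$, there are couplings \eqref{couplings} and a symbol $K'\in\mathcal L_2$ such that
\begin{equation}\label{quadratic}
c(g_3)(a_1,a_2)=-w\,a_1a_2+v\,[a_1,a_2]_E+\Omega_3K'(a_1,a_2).
\end{equation}
\end{Lemma}

\begin{proof}
We write out the Poincar\'e invariance of $K$ using \eqref{low} and \eqref{right}, and keep the terms independent of $u,z,\bz$. The translations $\bz\p_u$, $z\p_u$ and $z\bz\p_u$ give
\[
\sum_jw_j\p_{\bar p_j}K=0,\qquad \sum_jw_j\p_{p_j}K=0,\qquad \sum_jw_j\p_{p_j}\p_{\bar p_j}K=0 .
\]
By the first two equations, $K$ depends only on $w_1$, $w_2$, $v$ and $\tilde v=p_1/w_1-p_2/w_2$. The third becomes $\p_v\p_{\tilde v}K=0$. Therefore
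\[
K=\frac{K_1(w_1,w_2)}{v}+\frac{K_2(w_1,w_2)}{v^2}+K',\qquad K'\in\mathcal L_2 .
\]
Next consider a component $E_{s_1}\otimes E_{s_2}\to E_s$. The Lorentz generators $\bz^2\bar\p+\bz(2+u\p_u)$, $\bz\bar\p+1+\frac12u\p_u$ and $z\p+1-s+\frac12u\p_u$ give, in this order,
\begin{align*}
\sum_j\big(\bar p_j\p_{\bar p_j}+w_j\p_{w_j}+2\big)\p_{\bar p_j}K&=0,\\
\Big(1+\sum_j\big(\bar p_j\p_{\bar p_j}+\tfrac12w_j\p_{w_j}\big)\Big)K&=0,\\
\Big(1+s-s_1-s_2+\sum_j\big(p_j\p_{p_j}+\tfrac12w_j\p_{w_j}\big)\Big)K&=0,
\end{align*}
where $\p_{w_j}$ is taken at fixed $p_j,\bar p_j$. At fixed $v$, the first equation reads $(\p_{w_1}-\p_{w_2})(w_1w_2\,\p_vK)=0$. So $w_1w_2K_m$ depends only on $w$. The second says that $K_m$ is homogeneous of degree $m-2$. Hence
\[
K_m=\frac{w^m}{w_1w_2}\,\beta_m,\qquad m=1,2,
\]
with constant maps $\beta_m:E\otimes E\to E$. The third equation then requires $s=s_1+s_2-m$. Exchanging the two arguments reverses the sign of $v$, so $\beta_1$ is skew and $\beta_2$ is symmetric. Setting $a_1a_2=\beta_2(a_1,a_2)$ and $[a_1,a_2]_E=-\beta_1(a_1,a_2)$ gives \eqref{quadratic}.
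\end{proof}

\subsection{Completion of the classification}\label{sec:completion}

We now prove Proposition \ref{P4}. Let $\delta$ be a realization. Its linear part is a representation, so it equals $\rho_0$ by Proposition \ref{P2}(b).

\paragraph{Quadratic order.} The term $\delta^{(2)}$ is a cocycle, and Lemma \ref{L3} provides couplings. Let $\delta^\tw$ be given by \eqref{tw} for these couplings. The right side of \eqref{defect} is at least cubic in $f$, so $\delta^{\tw(2)}$ is also a cocycle. By \eqref{cubic} with $\tau=\frac13$, its value on $g_3$ has symbol $-w\,a_1a_2+v[a_1,a_2]_E$. Lemma \ref{L1}, applied to the difference, gives $\delta_g^{(2)}-\delta_g^{\tw(2)}=g\cdot K'$ with $K'\in\mathcal L_2$ invariant under $\fp$. After a redefinition we may assume that $\delta$ and $\delta^\tw$ agree through quadratic order.

The couplings are unique. In any equivalence of realizations the term $K^{(2)}$ is $\fp$-invariant, hence constant. It changes $\delta^{(2)}_{g_3}$ by a multiple of $v^2$, and this leaves the first two terms of \eqref{quadratic} unchanged.

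\paragraph{Cubic order.} We show that the couplings form a Poisson algebra. Let $r(g)=\delta_g^{(3)}-\delta_g^{\tw(3)}$. By \eqref{defect}, $\delta^\tw_{g_3}$ and $\delta^\tw_{g_4}$ commute with the actions of $g_1,g_2,L_1$, because for these three $\alpha$ is $0$ or $f$. The same holds for $\delta_{g_3}$ and $\delta_{g_4}$. So $r(g_3)$ and $r(g_4)$ are constant symbols. To first order in $f$, $\alpha_{g_3}=(q+Q)f$ and $\alpha_{g_4}=(q^2+qQ+Q^2)f$. Subtracting \eqref{defect} from $[\delta_{g_3},\delta_{g_4}]=0$ gives
\begin{equation}\label{obstruction}
\mathcal O=\Omega_4\,r(g_3)-\Omega_3\,r(g_4),
\end{equation}
where $\mathcal O$ is the symbol of $\Pi\,\Jac\big(f,(q+Q)f,(q^2+qQ+Q^2)f\big)$.

To compute $\mathcal O$, use a separate copy $t_j$ of the variable $q$ for the $j$th field. The Poisson bracket between fields $i$ and $j$ is then $D_{ij}=w_i\p_{t_j}-w_j\p_{t_i}$, and the Jacobiator is the operator
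\[
\mathcal J=\sum_{\rm cyclic}\Big(a_1(a_2a_3)\,(D_{12}+D_{13})D_{23}+\ell_1D_{23}+[a_1,[a_2,a_3]_E]_E\Big).
\]
Here $\ell_1=[a_1,a_2a_3]_E-[a_1,a_2]_Ea_3-a_2[a_1,a_3]_E$, and $\ell_2,\ell_3$ are its cyclic permutations. Since $\Jac$ is totally antisymmetric, $\mathcal O=\mathcal J\Delta|_{t_j=q_*}$, where
\[
\Delta=\det\big(1,\;t_j+q_j,\;t_j^2+t_jq_j+q_j^2\big)_{j=1,2,3}=V(q)+\sum_jt_jb_j(q)+\sum_jq_jb_j(t)+V(t).
\]
In this expansion $V$ is the Vandermonde determinant, $b_1(q)=(q_3-q_2)(q_1-q_2-q_3)$, and $b_2,b_3$ follow cyclically.

Restrict to $p_j=0$ and to the plane $q_*=0$, and decompose $\mathcal O=\mathcal O_1+\mathcal O_2+\mathcal O_3$ by degree in the $q_j$. By \eqref{obstruction}, each $\mathcal O_d$ lies in the ideal generated by the quadric $\Omega_3$ and the cubic $\Omega_4$. At equal frequencies $w_j=w_0$ the plane is $\sum_jq_j=0$, and
\begin{align*}
\mathcal O_1&=-12w_0^2\sum_{\rm cyclic}q_1\,a_1(a_2a_3),\\
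\mathcal O_2&=2w_0\sum_{\rm cyclic}(q_1^2+2q_2q_3)\,\ell_1,\\
\mathcal O_3&=V(q)\sum_{\rm cyclic}[a_1,[a_2,a_3]_E]_E .
\end{align*}
The zeros of $\Omega_3$ in this plane are the two lines through $q_j=\varepsilon^{\pm j}$, where $\varepsilon=e^{2\pi i/3}$. We treat the three degrees in turn.

\begin{itemize}
\item The ideal contains no linear form, so $\mathcal O_1=0$. Thus $a_1(a_2a_3)=a_2(a_3a_1)=a_3(a_1a_2)$, and the product is associative.
\item The quadric $\mathcal O_2$ vanishes on both lines, which gives $\sum_j\varepsilon^{\pm2j}\ell_j=0$. These two conditions are independent, and by continuity they remain so at nearby frequencies. The identity $\sum_{\rm cyclic}w_1D_{23}=0$ shows that their solutions are $\ell_j=w_j\ell$ with $\ell\in E$. The $\ell_j$ do not depend on the frequencies, so they vanish. This is the Leibniz rule.
\item At the two points $q_j=\varepsilon^{\pm j}$ we have $\Omega_3=0$ and $\Omega_4=-3w_0$. So $\mathcal O_3$ takes the same value at both. But $V$ takes opposite nonzero values there. Hence the bracket satisfies the Jacobi identity.
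\end{itemize}

\paragraph{Higher orders.} The multiplet $E$ is now a Poisson algebra, so $\delta^\tw$ is a realization by Proposition \ref{P3}. Suppose that $\delta$ and $\delta^\tw$ first differ at order $N\ge3$. The difference at that order is a cocycle. By Lemmas \ref{L1} and \ref{L2} it equals $g\cdot K$ for a $\fp$-invariant $K\in\mathcal L_N$, and the redefinition $f\mapsto f+K(f)$ removes it. Each order is affected by only finitely many such redefinitions. Their composition is therefore a well-defined formal redefinition, and it takes $\delta$ to $\delta^\tw$. \qed

\end{document}
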